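\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}{\mathcal{H}_d}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal matrix concentration from a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the worst possible tail of a $d\times d$ Hermitian matrix function under a Poincar\'e inequality with constant $\alpha$. If the matrix carr\'e du champ is bounded by $v$, a deviation of size $t$ in operator norm has probability at most $160\,d\exp(-2t/\sqrt{\alpha v})$. For all $d$ and $t$ this is optimal up to the numerical prefactor, and it sharpens the exponent in the inequalities of Aoun--Banna--Youssef and Huang--Tropp. We then prove a dimension-free bound. If the carr\'e du champ is dominated by a matrix with eigenvalues $v_1\geq v_2\geq\cdots$, the expected deviation is at most of order $\max_i\sqrt{\alpha v_i}\log(1+i)$, which is the optimal order for every sequence $(v_i)$. Finally, we show that the natural common strengthening of the two results, valid for diagonal matrices, is false in general.
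\end{abstract}

\maketitle

\section{Introduction and main results}

A spectral gap forces Lipschitz functions to have exponential tails. This principle goes back to Gromov and Milman \cite{GM} and to Aida and Stroock \cite{AS}. In the scalar case the best exponential rate is well understood: for a $1$-Lipschitz function and a Poincar\'e constant $\alpha$ it is $2/\sqrt\alpha$, the rate of the two-sided exponential distribution (see Bobkov and Ledoux \cite{BL} and, for volume decay on manifolds, Li and Wang \cite{LW}).

The matrix version of the principle is due to Aoun, Banna and Youssef \cite{ABY}. Let $\sym$ be the space of $d\times d$ Hermitian matrices, with operator norm $\|\cdot\|$ and positive semi-definite order $\preceq$. Let $\mu$ be the stationary law of a reversible Markov process on $\Omega$. For $f:\Omega\to\sym$, write $\Gamma(f)$ for the matrix carr\'e du champ and put
$$
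v_f=\big\|\,\|\Gamma(f)\|\,\big\|_{L_\infty},\qquad \Var_\mu(f)=\E_\mu[(f-\E_\mu f)^2].
$$
For instance, $\Gamma(f)=\sum_i(\partial_if)^2$ for a Langevin diffusion on $\R^n$. The main theorem of \cite{ABY} states that a matrix Poincar\'e inequality with constant $\alpha$ implies
\begin{equation}\label{eq: ABY}
\mu\big(\lambda_{\max}(f-\E_\mu f)\geq t\big)\leq d\exp\Big(-\frac{t^2}{2\alpha v_f+t\sqrt{2\alpha v_f}}\Big).
\end{equation}
Garg, Kathuria and Srivastava \cite{GKS} and Huang and Tropp \cite{HT} observed that the matrix Poincar\'e inequality is equivalent to the scalar one. Huang and Tropp also proved
\begin{equation}\label{eq: HT}
\mu\big(\|f-\E_\mu f\|\geq t\big)\leq 6d\exp\big(-t/\sqrt{\alpha v_f}\big),
\end{equation}
together with moment bounds and a version involving an intrinsic dimension. In units of $1/\sqrt{\alpha v_f}$, the rate of decay is $1/\sqrt2$ in \eqref{eq: ABY} and $1$ in \eqref{eq: HT}, and the exponential moment estimate behind \eqref{eq: HT} reaches the rates below $\sqrt2$. The moment bounds were recently extended to quantum Markov semigroups by Junge and Wang \cite{JW} and by Gao, Junge, Xu and Zhang \cite{GJXZ}. Sub-Gaussian bounds are available under stronger hypotheses, such as positive curvature \cite{HT2} or a complete modified log-Sobolev inequality \cite{Ercan,GJXZ}.

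In this paper we keep the Poincar\'e inequality as the only hypothesis and ask for the best conclusion. Throughout, $\mu$ satisfies the \emph{scalar} Poincar\'e inequality with constant $\alpha$ for a reversible Markov generator. Matrix functions are assumed to be \emph{regular}, which only means that the limits defining their carr\'e du champ exist in $L_1(\mu)$. Section~\ref{sec: prelim} gives the precise definitions.

\subsection*{\bf The optimal tail}
Our first result says that noncommutativity costs nothing in the exponent, and not even a polynomial factor in $t$.

\begin{theorem}\label{th: sharp}
Let $f:\Omega\to\sym$ be regular with $0<v_f<\infty$. Then for all $t\geq0$,
\begin{equation}\label{eq: sharp}
\mu\big(\|f-\E_\mu f\|\geq t\big)\leq 160\,d\,\exp\Big(-\frac{2t}{\sqrt{\alpha v_f}}\Big).
\end{equation}
For $t\geq\sqrt{\alpha v_f}$, the factor $d$ can be replaced by $\Tr\Var_\mu(f)/(\alpha v_f)$, which is at most $d$. Moreover,
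$$
\E_\mu\|f-\E_\mu f\|\leq\sqrt{\alpha v_f}\,\Big(\frac12\log d+3.1\Big).
$$
\end{theorem}

The bound \eqref{eq: sharp} is smaller than \eqref{eq: ABY} and \eqref{eq: HT} as soon as $t\geq4\sqrt{\alpha v_f}$. Below this threshold, the inequalities of Cantelli and Chebyshev for the mean spectral distribution are already at least as good as those two bounds. Theorem~\ref{th: counting} gives a version in which $\Gamma(f)$ need not be bounded.

The difficulty is the following. Applied to $\varphi(f)$, the Poincar\'e inequality leaves us with the term $\Tr(\E_\mu\varphi(f))^2$, which is not determined by the eigenvalues of $f$. It is handled by iteration in \cite{ABY} and by symmetrization in \cite{HT}, and both methods lose a factor in the exponent. We bound it by applying the Poincar\'e inequality a second time, to $f$ itself and in the positive semi-definite order. The term then becomes an inverse-square potential in a scalar inequality for the mean spectral measure. Such a potential is integrable at infinity, so it changes only the prefactor in a decay estimate of Agmon type \cite{Agmon}.

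\subsection*{\bf Dimension-free bounds}
The number $v_f$ records only the largest eigenvalue of $\Gamma(f)$. Bounds with an intrinsic dimension \cite{HT,Minsker,Tropp} also use a trace. The next theorem takes the whole spectrum into account. A term with $v_i=0$ is understood to be zero.

\begin{theorem}\label{th: profile}
Let $f:\Omega\to\sym$ be regular. Suppose that $\Gamma(f)\preceq V$ almost everywhere, where $V$ is a deterministic matrix with eigenvalues $v_1\geq\cdots\geq v_d\geq0$. Then for all $t>0$,
$$
\mu\big(\|f-\E_\mu f\|\geq t\big)\leq2\sum_{i=1}^d\exp\Big(-\frac{t}{600\sqrt{\alpha v_i}}\Big),
$$
and
$$
\E_\mu\|f-\E_\mu f\|\leq2400\,\max_{i\leq d}\sqrt{\alpha v_i}\,\log(1+i).
$$
\end{theorem}

For example, if $v_i=\log^{-2}(1+i)$, the expected deviation is $O(\sqrt\alpha)$ uniformly in $d$. The intrinsic dimension $\Tr V/\|V\|$ is then of order $d/\log^2d$, and a bound based on it gives only $O(\sqrt\alpha\log d)$. A Laplace transform estimate retaining the matrix $V$ was obtained by Ercan \cite{Ercan} under a complete modified log-Sobolev inequality. We are not aware of an earlier bound of this kind under a spectral gap.

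To prove Theorem~\ref{th: profile} we cut $f$ into blocks of doubly exponential size, as Lata{\l}a, van Handel and Youssef \cite{LvHY} do for matrices with independent entries. Blocks far from the diagonal have very different row and column variances. Passing to the Hermitian dilation retains only the larger of the two, which is not enough here. We use instead the following inequality, in which $\Gamma(F)$ and $\Gamma(F^*)$ are the row and column versions of the carr\'e du champ.

\begin{theorem}\label{th: rectangular}
Let $F:\Omega\to\C^{d_1\times d_2}$ be regular. Suppose that $\Gamma(F)\preceq a^2\Id$ and $\Gamma(F^*)\preceq b^2\Id$ almost everywhere, with $a>0$. Then for every integer $k\geq1$,
$$
\mu\big(\|F-\E_\mu F\|\geq6k\,a\sqrt\alpha\big)\leq d_1\Big(\frac{b^2}{2a^2}\Big)^k.
$$
\end{theorem}

Thus, when $b\leq a$, the usual factor $\log d_1$ improves to $1+\log d_1/\log(2a^2/b^2)$.

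\subsection*{\bf Optimality}
Both Theorem~\ref{th: sharp} and Theorem~\ref{th: profile} are matched by diagonal matrices with independent exponential entries.

\begin{proposition}\label{prop: lower}
Let $\alpha>0$ and $v_1\geq\cdots\geq v_d>0$. There are a measure $\mu$ with Poincar\'e constant $\alpha$ and a regular centered function $f$ with $\Gamma(f)=\diag(v_1,\ldots,v_d)$ such that for all $t>0$,
$$
\mu\big(\lambda_{\max}(f)\geq t\big)\geq0.3\,\min\Big\{1,\ \sum_{i=1}^d\exp\Big(-\frac{2t}{\sqrt{\alpha v_i}}\Big)\Big\},
$$
and $\E_\mu\|f\|\geq0.3\max_i\sqrt{\alpha v_i}\log(1+i)$. If all the $v_i$ equal $v$, then $\E_\mu\|f\|\geq\frac12\sqrt{\alpha v}\log d$.
\end{proposition}

Hence the supremum of the left-hand side of \eqref{eq: sharp}, over all $\mu$ and $f$ with given $\alpha$ and $v_f$, is within an absolute factor of $\min\{1,d\,e^{-2t/\sqrt{\alpha v_f}}\}$, for every $d$ and $t$. The largest possible expected deviation is $\sqrt{\alpha v_f}\,(\frac12\log d+O(1))$.

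It is natural to expect the bound $C\sum_i\exp(-2t/\sqrt{\alpha v_i})$ with an absolute constant $C$. When $f$ and $V$ are diagonal, this follows from the case $d=1$ of Theorem~\ref{th: sharp} and a union bound. In general it fails.

\begin{proposition}\label{prop: counter}
For every $L\geq1$ there are a measure $\mu$ with Poincar\'e constant $1$, a dimension $d$, a regular centered $f:\Omega\to\sym$ with $\Gamma(f)\preceq\diag(v_1,\ldots,v_d)$, and $t>0$, such that
$$
\mu\big(\lambda_{\max}(f)\geq t\big)\geq\frac12\qquad\text{and}\qquad\sum_{i=1}^d\exp\Big(-\frac{2t}{\sqrt{v_i}}\Big)\leq e^{-L}.
$$
\end{proposition}

We do not determine the best prefactor in Theorem~\ref{th: sharp}, nor which exponents below $2$ can replace $1/600$ in Theorem~\ref{th: profile}.

Section~\ref{sec: prelim} fixes the setting. In Section~\ref{sec: trace} we reduce the matrix problem to scalar inequalities for the mean spectral measure. Theorem~\ref{th: sharp} is proved in Section~\ref{sec: sharp}, and Theorems~\ref{th: profile} and~\ref{th: rectangular} in Section~\ref{sec: profile}. The examples are in Section~\ref{sec: examples}.

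\section{Markov generator and matrix carr\'e du champ}\label{sec: prelim}

Let $(X_\delta)_{\delta\geq0}$ be a reversible Markov process on a Polish space $\Omega$, started from its stationary probability measure $\mu$. Its semigroup $(P_\delta)$ is assumed strongly continuous on $L_2(\mu)$, with generator $\gen$. For a scalar function $g\in L_2(\mu)$, the limit
$$
\Dir(g)=\lim_{\delta\to0}\frac1{2\delta}\E|g(X_\delta)-g(X_0)|^2\in[0,\infty]
$$
exists by the spectral theorem, and it equals $-\E_\mu[\bar g\,\gen g]$ on the domain of $\gen$. Our standing assumption is
\begin{equation}\label{eq: poincare}
\E_\mu|g-\E_\mu g|^2\leq\alpha\,\Dir(g)\qquad\text{for all }g\in L_2(\mu).
\end{equation}
It is equivalent to require this on the domain of $\gen$. In particular, \eqref{eq: poincare} follows from the hypothesis of \cite{ABY} by taking $f=g\,\Id$.

We call $F:\Omega\to\C^{d_1\times d_2}$ \emph{regular} if its entries are in $L_2(\mu)$ and if, for any two entries $g$ and $h$, the function
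$$
x\mapsto\frac1{2\delta}\E\Big[\big(g(X_\delta)-g(X_0)\big)\overline{\big(h(X_\delta)-h(X_0)\big)}\ \Big|\ X_0=x\Big]
$$
converges in $L_1(\mu)$ as $\delta\to0$. This function equals $\frac12\big(\gen_\delta(g\bar h)-g\gen_\delta\bar h-\bar h\gen_\delta g\big)$, where $\gen_\delta=(P_\delta-\Id)/\delta$. So $F$ is regular whenever the real and imaginary parts of its entries lie in an algebra contained in the domain of $\gen$, which is the setting of \cite{ABY}. Regularity is preserved by taking adjoints, and by adding or multiplying by constant matrices.

For regular $F$, write $\Delta_\delta=F(X_\delta)-F(X_0)$ and define
$$
\Gamma(F)(x)=\lim_{\delta\to0}\frac1{2\delta}\E\big[\Delta_\delta\Delta_\delta^*\mid X_0=x\big].
$$
This is a positive semi-definite $d_1\times d_1$ matrix. For Hermitian $F$ it is the matrix carr\'e du champ of \cite{ABY}. The properties we need are collected below. The first is the observation of \cite{GKS,HT}.

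\begin{proposition}\label{prop: basic}
Let $F:\Omega\to\C^{d_1\times d_2}$ be regular.
\begin{enumerate}
\item If $\E_\mu F=0$, then $\E_\mu[FF^*]\preceq\alpha\,\E_\mu\Gamma(F)$.
\item If $P$ and $Q$ are constant orthogonal projections, then $\Gamma(PFQ)\preceq P\,\Gamma(F)P$.
\item If $\Psi:\Omega\to\mathcal H_{d_1}$ is bounded and measurable, then
$$
\lim_{\delta\to0}\frac1{2\delta}\E\Tr\big[\big(\Psi(X_0)+\Psi(X_\delta)\big)\Delta_\delta\Delta_\delta^*\big]=2\,\E_\mu\Tr[\Psi\,\Gamma(F)].
$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), fix $u\in\C^{d_1}$, apply \eqref{eq: poincare} to each coordinate of the row vector $u^*F$, and sum. For (2), pass to the limit in $P\Delta_\delta Q\Delta_\delta^*P\preceq P\Delta_\delta\Delta_\delta^*P$. In (3), the two terms have the same expectation by reversibility. It remains to condition on $X_0$ and use the convergence in $L_1(\mu)$.
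\end{proof}

\section{Trace inequalities for the mean spectral measure}\label{sec: trace}

For a $d_1\times d_2$ matrix $A$ we write $|A|=(AA^*)^{1/2}$, and $\|A\|_{\HS}$ is the Hilbert--Schmidt norm. The \emph{mean spectral measure} of $F:\Omega\to\C^{d_1\times d_2}$ is the measure $\nu$ on $\R_+$, of total mass $d_1$, defined by
$$
\int\varphi\,d\nu=\E_\mu\Tr\varphi(|F|).
$$
Thus $\nu([t,\infty))$ is the expected number of eigenvalues of $|F|$ that are at least $t$, and it bounds $\mu(\|F\|\geq t)$ from above. All our upper bounds come from the following statement. Here and below, $\varphi(s)/s$ is given the value $0$ at $s=0$.

\begin{theorem}\label{th: hardy}
Let $F$ be regular and centered, with mean spectral measure $\nu$, and put $\sigma^2=\|\E_\mu[FF^*]\|$. Let $\varphi,\psi,\chi:\R_+\to\R_+$ be bounded and measurable, with $\varphi(0)=0$ and $\varphi(s)/s$ bounded.
\begin{enumerate}
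\item Suppose that $F$ is Hermitian and that
\begin{equation}\label{eq: pair}
\big(\varphi(r)-\varphi(s)\big)^2\leq(r-s)^2\,\frac{\psi(r)+\psi(s)}2\qquad\text{for all }r,s\geq0.
\end{equation}
Then
$$
\int\varphi(s)^2\Big(1-\frac{\sigma^2}{s^2}\Big)\,d\nu(s)\leq\alpha\,\E_\mu\Tr\big[\psi(|F|)\,\Gamma(F)\big].
$$
\item Suppose that $\Gamma(F)\preceq a^2\Id$, that $\Gamma(F^*)\preceq b^2\Id$, and that
\begin{equation}\label{eq: pair-rect}
\big(\varphi(r)-\varphi(s)\big)^2\leq(r-s)^2\big(\psi(r)+\chi(s)\big)\qquad\text{for all }r,s\geq0.
\end{equation}
Then
$$
\int\varphi(s)^2\Big(1-\frac{\sigma^2}{s^2}\Big)\,d\nu(s)\leq2\alpha\int\big(a^2\psi+b^2\chi\big)\,d\nu.
$$
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first controls the mean of $\varphi(|F|)$, and it is the step that replaces iteration or symmetrization.

\begin{lemma}\label{lem: mean}
With the notation of Theorem~\ref{th: hardy},
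$$
\big\|\E_\mu\varphi(|F|)\big\|_{\HS}^2\leq\sigma^2\int\frac{\varphi(s)^2}{s^2}\,d\nu(s).
$$
\end{lemma}

\begin{proof}
Put $M=\E_\mu\varphi(|F|)$ and $g(s)=\varphi(s)/s$. By the Cauchy--Schwarz inequality,
$$
\|M\|_{\HS}^2=\E_\mu\Tr\big[g(|F|)\,|F|M\big]\leq\Big(\int g^2d\nu\Big)^{1/2}\big(\Tr[M\,\E_\mu[FF^*]\,M]\big)^{1/2}.
$$
The last factor is at most $\sigma\|M\|_{\HS}$.
\end{proof}

The second lemma is the chain rule of Huang and Tropp \cite{HT}, with the convexity assumption replaced by the two-point condition \eqref{eq: pair}.

\begin{lemma}\label{lem: chain}
If \eqref{eq: pair} holds, then for all $A,B\in\sym$,
$$
\|\varphi(|A|)-\varphi(|B|)\|_{\HS}^2\leq\frac12\Tr\big[\big(\psi(|A|)+\psi(|B|)\big)(A-B)^2\big].
$$
\end{lemma}

\begin{proof}
Let $(u_j)$ and $(u'_k)$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $\lambda_j$ and $\lambda'_k$. The left-hand side equals $\sum_{j,k}(\varphi(|\lambda_j|)-\varphi(|\lambda'_k|))^2|u_j^*u'_k|^2$. We have $u_j^*(A-B)u'_k=(\lambda_j-\lambda'_k)u_j^*u'_k$ and $\big||\lambda_j|-|\lambda'_k|\big|\leq|\lambda_j-\lambda'_k|$. So by \eqref{eq: pair} the sum is at most
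$$
\frac12\sum_{j,k}\big(\psi(|\lambda_j|)+\psi(|\lambda'_k|)\big)\,|u_j^*(A-B)u'_k|^2,
$$
which is the right-hand side.
\end{proof}

The third lemma is a rectangular analogue in which rows and columns carry different weights. Set $\chi_0=\chi\one_{(0,\infty)}$.

\begin{lemma}\label{lem: chain-rect}
If \eqref{eq: pair-rect} holds, then for all $A,B\in\C^{d_1\times d_2}$, with $\Delta=A-B$,
\begin{align*}
\|\varphi(|A|)-\varphi(|B|)\|_{\HS}^2&\leq\Tr\big[\big(\psi(|A|)+\psi(|B|)\big)\Delta\Delta^*\big]\\
&\qquad+\Tr\big[\big(\chi_0(|A^*|)+\chi_0(|B^*|)\big)\Delta^*\Delta\big].
\end{align*}
\end{lemma}

\begin{proof}
Let $(u_j)$ be an orthonormal eigenbasis of $|A|$, with eigenvalues $s_j$. Put $w_j=A^*u_j/s_j$ if $s_j>0$, and $w_j=0$ otherwise. The nonzero $w_j$ are orthonormal, and for all $j$ we have $A^*u_j=s_jw_j$ and $Aw_j=s_ju_j$. Define $u'_k,s'_k,w'_k$ in the same way from $B$. With $p_{jk}=u_j^*u'_k$ and $q_{jk}=w_j^*w'_k$, we have
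$$
x_{jk}:=u_j^*\Delta w'_k=s_jq_{jk}-s'_kp_{jk},\qquad y_{jk}:=w_j^*\Delta^*u'_k=s_jp_{jk}-s'_kq_{jk}.
$$
Eliminating $q_{jk}$ gives $(s_j^2-s_k'^2)p_{jk}=s_jy_{jk}+s'_kx_{jk}$. Hence
$$
(s_j-s'_k)^2|p_{jk}|^2\leq|x_{jk}|^2+|y_{jk}|^2,
$$
which is also trivially true when $s_j=s'_k=0$. Now use \eqref{eq: pair-rect} with $(r,s)=(s_j,s'_k)$ for the first term, and with $(r,s)=(s'_k,s_j)$ for the second. We obtain
\begin{align*}
\|\varphi(|A|)-\varphi(|B|)\|_{\HS}^2&=\sum_{j,k}\big(\varphi(s_j)-\varphi(s'_k)\big)^2|p_{jk}|^2\\
&\leq\sum_{j,k}\big(\psi(s_j)+\chi(s'_k)\big)|x_{jk}|^2+\sum_{j,k}\big(\psi(s'_k)+\chi(s_j)\big)|y_{jk}|^2.
\end{align*}
By Bessel's inequality, $\sum_k|x_{jk}|^2\leq\|\Delta^*u_j\|^2$ and $\sum_j|x_{jk}|^2=\|\Delta w'_k\|^2$. Thus the first sum is at most $\Tr[\psi(|A|)\Delta\Delta^*]+\Tr[\chi_0(|B^*|)\Delta^*\Delta]$. The second sum obeys the same bound with $A$ and $B$ exchanged.
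\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: hardy}]
Apply \eqref{eq: poincare} to the entries of $G=\varphi(|F|)$ and sum. Together with Lemma~\ref{lem: mean}, this gives
\begin{align*}
\int\varphi(s)^2\Big(1-\frac{\sigma^2}{s^2}\Big)d\nu(s)&\leq\E_\mu\|G\|_{\HS}^2-\|\E_\mu G\|_{\HS}^2\\
&\leq\alpha\lim_{\delta\to0}\frac1{2\delta}\E\|G(X_\delta)-G(X_0)\|_{\HS}^2.
\end{align*}
In case (1), Lemma~\ref{lem: chain} and Proposition~\ref{prop: basic}(3) bound the limit by $\E_\mu\Tr[\psi(|F|)\Gamma(F)]$. In case (2), we use Lemma~\ref{lem: chain-rect} and apply Proposition~\ref{prop: basic}(3) to both $F$ and $F^*$. The limit is then at most
$$
2\,\E_\mu\Tr[\psi(|F|)\Gamma(F)]+2\,\E_\mu\Tr[\chi_0(|F^*|)\Gamma(F^*)].
$$
Since $|F|$ and $|F^*|$ have the same nonzero eigenvalues, $\Tr\chi_0(|F^*|)\leq\Tr\chi(|F|)$, and the claim follows.
\end{proof}

\section{From the Poincar\'e inequality to the optimal tail}\label{sec: sharp}

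We prove a stronger form of Theorem~\ref{th: sharp}, which counts eigenvalues and allows an unbounded carr\'e du champ. We write $A_+$ for the positive part of a Hermitian matrix $A$.

\begin{theorem}\label{th: counting}
Let $f:\Omega\to\sym$ be regular, and let $v>0$ be such that $\Var_\mu(f)\preceq\alpha v\,\Id$. For every $t\geq\sqrt{\alpha v}$, the expected number of eigenvalues of $f-\E_\mu f$ of modulus at least $t$ is at most
$$
160\,\frac{\Tr\Var_\mu(f)}{\alpha v}\exp\Big(-\frac{2t}{\sqrt{\alpha v}}\Big)+3\,\E_\mu\Tr\Big(\frac{\Gamma(f)}v-\Id\Big)_+.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th: sharp}]
By Proposition~\ref{prop: basic}(1), $\Var_\mu(f)\preceq\alpha v_f\Id$. In particular $\Tr\Var_\mu(f)\leq d\alpha v_f$, and Theorem~\ref{th: counting} applies with $v=v_f$. The second term then vanishes, which proves both tail bounds for $t\geq\sqrt{\alpha v_f}$. For smaller $t$, the right-hand side of \eqref{eq: sharp} exceeds $1$. Finally,
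$$
\int_0^\infty\min\{1,160\,d\,e^{-2s}\}\,ds=\tfrac12\big(\log(160\,d)+1\big)\leq\tfrac12\log d+3.1,
$$
which gives the bound on the expectation.
\end{proof}

To prove Theorem~\ref{th: counting}, we look for a test function that makes the two sides of Theorem~\ref{th: hardy}(1) cancel at large $s$. Put $\omega(s)=\sqrt{1-s^{-2}}$ and define
$$
h(s)=s^2\quad\text{for }0\leq s\leq\sqrt5,\qquad h(s)=5\exp\Big(\int_{\sqrt5}^s\omega(r)\,dr\Big)\quad\text{for }s\geq\sqrt5.
$$

\begin{lemma}\label{lem: h}
The function $h$ is continuously differentiable and has the following properties.
\begin{enumerate}
\item The functions $\sqrt h$ and $(h')^2$ are convex and increasing, and $h'\leq h$ on $[\sqrt5,\infty)$.
\item The quantity $h(s)^2(1-s^{-2})-h'(s)^2$ is at least $-5s^2$ for all $s\geq0$, and it vanishes for $s\geq\sqrt5$.
\item For $s\geq\sqrt5$, we have $h(s)^2\geq0.18\,e^{2s+1/s}$.
\end{enumerate}
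\end{lemma}

\begin{proof}
Both one-sided derivatives of $h$ at $\sqrt5$ equal $2\sqrt5$. On $[\sqrt5,\infty)$ we have $h'=\omega h\leq h$. The derivative of $\sqrt h$ is $1$ on $[0,\sqrt5]$, and afterwards it is the increasing function $\omega\sqrt h/2$. So $\sqrt h$ is convex. The derivative of $(h')^2$ is $8s$ on $[0,\sqrt5)$ and $2h^2\omega^3+2h^2s^{-3}$ on $(\sqrt5,\infty)$. At $\sqrt5$ it jumps up from $8\sqrt5$ to $18\sqrt5$. Both $h^2\omega^3$ and $h^2s^{-3}$ increase afterwards, the latter because $2\omega(s)\geq4/\sqrt5>3/s$. This proves (1).

For (2), the quantity equals $s^4-5s^2$ on $[0,\sqrt5]$, and it is zero afterwards since $h'=\omega h$.

For (3), a primitive of $\omega$ is $W(s)=\sqrt{s^2-1}+\arcsin(1/s)$. The function $W(s)-s$ tends to $0$ at infinity, and its derivative is $\omega(s)-1\leq-1/(2s^2)$. Hence $W(s)\geq s+1/(2s)$. It remains to note that $25e^{-2W(\sqrt5)}=25e^{-4-2\arcsin(1/\sqrt5)}>0.18$.
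\end{proof}

To avoid losing a power of $t$, we truncate $h$ just below the level $t$. The truncated function is not convex, so the two-point condition has to be checked directly.

\begin{lemma}\label{lem: truncation}
Let $t\geq3$, $\tau=t-\frac12$ and $H=h(\tau)$. Define
$$
\varphi(s)=h(\min\{s,\tau\}),\qquad
\psi(s)=\begin{cases}h'(\min\{s,\tau\})^2&\text{if }s<t,\\ H^2/2&\text{if }s\geq t.\end{cases}
$$
Then $0\leq\psi\leq H^2$, and \eqref{eq: pair} holds.
\end{lemma}

\begin{proof}
Since $\tau>\sqrt5$, the bound on $\psi$ follows from Lemma~\ref{lem: h}(1). In \eqref{eq: pair} we may assume that $s<r$. We may also assume that $s<\tau$, as the left-hand side vanishes otherwise.

Suppose first that $r<t$, and put $r'=\min\{r,\tau\}$. By the Cauchy--Schwarz inequality and the convexity of $(h')^2$,
$$
\big(\varphi(r)-\varphi(s)\big)^2\leq(r'-s)\int_s^{r'}(h')^2\leq(r'-s)^2\,\frac{h'(r')^2+h'(s)^2}2,
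$$
which gives \eqref{eq: pair}.

Suppose now that $r\geq t$, and put $y=\tau-s$, so that $r-s\geq y+\frac12$. The function $\sqrt h$ is convex and its derivative at $\tau$ is at most $\sqrt H/2$. Hence $h(s)\geq H(1-y/2)_+^2$, and
$$
\varphi(r)-\varphi(s)\leq H\big(1-(1-y/2)_+^2\big)\leq\frac H2\Big(y+\frac12\Big)\leq\frac H2(r-s).
$$
The middle inequality amounts to $(y-1)^2\geq0$ when $y\leq2$, and it is clear when $y>2$. Squaring gives \eqref{eq: pair}, because $\psi(r)/2=H^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: counting}]
Let $F=(f-\E_\mu f)/\sqrt{\alpha v}$ and let $\nu$ be its mean spectral measure. Then $\sigma^2=\|\E_\mu F^2\|\leq1$ and $\alpha\Gamma(F)=\Gamma(f)/v$. Put
$$
m=\int s^2d\nu(s)=\frac{\Tr\Var_\mu(f)}{\alpha v},\qquad R=\E_\mu\Tr\big(\alpha\Gamma(F)-\Id\big)_+.
$$
We must show that $\nu([t,\infty))\leq160\,m\,e^{-2t}+3R$ for $t\geq1$. If $1\leq t\leq3$, this follows from Markov's inequality $\nu([t,\infty))\leq m/t^2$, since $e^{2t}/t^2\leq e^6/9<45$ on this interval.

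Let $t\geq3$, and take $\tau,H,\varphi,\psi$ from Lemma~\ref{lem: truncation}. Since $\alpha\Gamma(F)\preceq\Id+(\alpha\Gamma(F)-\Id)_+$ and $0\leq\psi\leq H^2$, Theorem~\ref{th: hardy}(1) gives
$$
\int\Big[\varphi(s)^2\big(1-s^{-2}\big)-\psi(s)\Big]\,d\nu(s)\leq H^2R.
$$
By Lemma~\ref{lem: h}(2), the integrand is at least $-5s^2$ on $[0,\tau]$. On $(\tau,t)$ it equals $H^2(\tau^{-2}-s^{-2})\geq0$. On $[t,\infty)$ it is at least $H^2(\frac12-t^{-2})$. Therefore
$$
\nu([t,\infty))\leq\frac{10\,m}{H^2(1-2t^{-2})}+\frac{2R}{1-2t^{-2}}.
$$
As $t\geq3$, the last term is at most $3R$. By Lemma~\ref{lem: h}(3),
$$
H^2(1-2t^{-2})\geq0.18\,e^{2t-1}(1+t^{-1})(1-2t^{-2})\geq0.18\,e^{2t-1},
$$
where the second inequality uses $t^2\geq2t+2$. Since $10e/0.18<160$, the proof is complete.
\end{proof}

\section{Dimension-free concentration}\label{sec: profile}

We begin with the rectangular inequality. The point is that a transition between two distant singular values can be charged to the row variance, and a transition between two close ones to the column variance.

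\begin{proof}[Proof of Theorem~\ref{th: rectangular}]
After centering and rescaling $F$, we may assume that $\E_\mu F=0$ and $\alpha a^2=1$. Then $\alpha b^2=b^2/a^2$, and $\sigma^2\leq1$ by Proposition~\ref{prop: basic}(1). Let $\nu$ be the mean spectral measure of $F$ and let $N(s)=\nu([s,\infty))$. Fix $s_0\geq0$ and put
$$
\varphi(s)=\min\{(s-s_0-2)_+,\,4\},\qquad\psi=\varphi^2/4,\qquad\chi=\one_{[s_0,\infty)}.
$$
Let us check \eqref{eq: pair-rect}. If $s\geq s_0$, it holds because $\varphi$ is $1$-Lipschitz and $\chi(s)=1$. If $s<s_0$, then $\varphi(s)=0$, and either $\varphi(r)=0$ or $r-s\geq2$. In both cases $\varphi(r)^2\leq(r-s)^2\psi(r)$.

Since $1-\sigma^2/s^2\geq3/4$ wherever $\varphi(s)\neq0$, Theorem~\ref{th: hardy}(2) gives
$$
\frac34\int\varphi^2d\nu\leq\frac12\int\varphi^2d\nu+\frac{2b^2}{a^2}N(s_0).
$$
As $\int\varphi^2d\nu\geq16N(s_0+6)$, we conclude that
$$
N(s_0+6)\leq\frac{b^2}{2a^2}\,N(s_0).
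$$
Starting from $N(0)=d_1$ and iterating, we get $\mu(\|F\|\geq6k)\leq N(6k)\leq d_1(b^2/2a^2)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: profile}]
We may assume that $\E_\mu f=0$ and $V=\diag(v_1,\ldots,v_d)$. By a limiting argument we may also assume that $v_d>0$. Fix $u>0$ and put
$$
S=\sum_{i=1}^d2^{-u/\sqrt{\alpha v_i}}.
$$
We will show that
\begin{equation}\label{eq: goal}
\mu\big(\|f\|\geq384u\big)\leq2S.
\end{equation}
Since $384/\log2<600$, the tail bound follows by taking $u=t/384$. There is nothing to prove if $S>1/2$, so we assume that $S\leq1/2$.

\smallskip\noindent\emph{Step 1: the blocks.}
Let $m_0\geq0$ be the integer with $2^{m_0}\leq\log_2(1/S)<2^{m_0+1}$. The $v_i$ are non-increasing, so $i\,2^{-u/\sqrt{\alpha v_i}}\leq S$, and therefore $\sqrt{\alpha v_i}\leq u/(2^{m_0}+\log_2i)$. The sets
$$
I_m=\big\{i\leq d:\ 2^m\leq2^{m_0}+\log_2i<2^{m+1}\big\},\qquad m\geq m_0,
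$$
form a partition of $\{1,\ldots,d\}$, and
\begin{equation}\label{eq: blocks}
\#I_m\leq2^{2^{m+1}},\qquad\sqrt{\alpha v_i}\leq u2^{-m}\quad\text{for }i\in I_m.
\end{equation}
Let $\Pi_m$ be the coordinate projection onto $I_m$. For $m\geq m_0$ and $0\leq\ell\leq m$, define
$$
Q_{m,\ell}=\sum_{2^\ell-1\leq n-m<2^{\ell+1}-1}\Pi_n\quad\text{if }\ell<m,\qquad Q_{m,m}=\sum_{n-m\geq2^m-1}\Pi_n,
$$
and put $F_{m,\ell}=\Pi_mfQ_{m,\ell}$. For each $m$ we have $\sum_{\ell=0}^mQ_{m,\ell}=\sum_{n\geq m}\Pi_n$.

\smallskip\noindent\emph{Step 2: the norm of each block.}
We view $F_{m,\ell}$ as a matrix with $\#I_m$ rows. By Proposition~\ref{prop: basic}(2),
$$
\Gamma(F_{m,\ell})\preceq\Pi_mV\Pi_m,\qquad\Gamma(F_{m,\ell}^*)\preceq Q_{m,\ell}VQ_{m,\ell}.
$$
In view of \eqref{eq: blocks}, Theorem~\ref{th: rectangular} applies with $a\sqrt\alpha=u2^{-m}$ and $b=2^{-(2^\ell-1)}a$. Here $b^2/(2a^2)=2^{-(2^{\ell+1}-1)}\leq2^{-2^\ell}$. Taking $k=6\cdot2^{m-\ell}$, we find
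$$
\mu\big(\|F_{m,\ell}\|\geq36u2^{-\ell}\big)\leq2^{2^{m+1}}2^{-6\cdot2^m}=2^{-4\cdot2^m}.
$$
The sum of these probabilities is at most
$$
\sum_{m\geq m_0}(m+1)2^{-4\cdot2^m}\leq\sum_{m\geq m_0}2^{-3\cdot2^m}\leq2\cdot2^{-3\cdot2^{m_0}}\leq2^{-2^{m_0+1}}\leq S.
$$
So, outside an event of probability at most $S$,
\begin{equation}\label{eq: good}
\|F_{m,\ell}\|<36u2^{-\ell}\qquad\text{for all }m\geq m_0\text{ and }0\leq\ell\leq m.
\end{equation}

\smallskip\noindent\emph{Step 3: summing the blocks.}
Assume \eqref{eq: good}, and let $T_\ell=\sum_{m\geq\max\{\ell,m_0\}}F_{m,\ell}$. The summands have orthogonal ranges. Moreover, for fixed $\ell$, each $\Pi_n$ appears in $Q_{m,\ell}$ for at most $2^\ell$ values of $m>\ell$, and possibly for $m=\ell$. Hence, for every $x\in\C^d$,
$$
\|T_\ell x\|^2\leq(36u2^{-\ell})^2\sum_m\|Q_{m,\ell}x\|^2\leq(36u2^{-\ell})^2\,2^{\ell+1}\|x\|^2.
$$
The block upper triangular part of $f$ is $T=\sum_{m\leq n}\Pi_mf\Pi_n=\sum_\ell T_\ell$. Thus
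$$
\|T\|\leq36\sqrt2\,u\sum_{\ell\geq0}2^{-\ell/2}<174u.
$$
The block diagonal part $D=\sum_m\Pi_mf\Pi_m$ has norm at most $36u$, because $\Pi_mf\Pi_m=F_{m,0}\Pi_m$. Since $f=T+T^*-D$, we get $\|f\|<384u$. This proves \eqref{eq: goal}.

\smallskip
It remains to bound the expectation. Put $K=\max_i\sqrt{\alpha v_i}\log(1+i)$. For $p\geq2$, the tail bound gives
$$
\mu\big(\|f\|\geq600Kp\big)\leq2\sum_{i\geq1}(1+i)^{-p}\leq1.3\cdot2^{2-p}.
$$
Integrating in $p$, we obtain $\E_\mu\|f\|\leq600K(2+1.3/\log2)\leq2400K$.
\end{proof}

\section{Optimality for products of exponential measures}\label{sec: examples}

Let $\mu$ be the product on $\R^n$ of $n$ copies of the density $\alpha^{-1/2}\exp(-2|s|/\sqrt\alpha)$. We use the diffusion with Dirichlet form $\Dir(g)=\int|\nabla g|^2d\mu$. By \cite[Lemma~2.1]{BL}, the density $\frac12e^{-|s|}$ satisfies the Poincar\'e inequality with constant $4$. By scaling and tensorization, $\mu$ satisfies \eqref{eq: poincare} with constant $\alpha$. The smooth functions whose derivatives of all orders have polynomial growth form an algebra in the domain of the generator. A Hermitian function $f$ with such entries is therefore regular, and $\Gamma(f)=\sum_i(\partial_if)^2$.

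\begin{proof}[Proof of Proposition~\ref{prop: lower}]
Take $n=d$ and $f(x)=\diag(\sqrt{v_1}\,x_1,\ldots,\sqrt{v_d}\,x_d)$. This function is centered, and $\Gamma(f)=\diag(v_1,\ldots,v_d)$. The events $\{\sqrt{v_i}\,x_i\geq t\}$ are independent, with probabilities $p_i=\frac12\exp(-2t/\sqrt{\alpha v_i})$. So
$$
\mu\big(\lambda_{\max}(f)\geq t\big)\geq1-e^{-\sum_ip_i}\geq(1-e^{-1})\min\Big\{1,\sum_ip_i\Big\},
$$
which proves the first claim. The variables $2|x_j|/\sqrt\alpha$ are independent standard exponentials. Hence, for every $i\leq d$,
$$
\E_\mu\|f\|\geq\sqrt{v_i}\;\E_\mu\max_{j\leq i}|x_j|=\frac{\sqrt{\alpha v_i}}2\sum_{j=1}^i\frac1j\geq\frac{\sqrt{\alpha v_i}}2\log(1+i).
$$
This gives the two remaining claims.
\end{proof}

For Proposition~\ref{prop: counter}, we start from a diagonal matrix with very small variance and very large dimension, whose top eigenvalue is close to $L$. We then couple one additional coordinate to its random top eigenspace. The coupling barely changes the variances of the old coordinates, but it creates an outlier at a distance from $L$ that does not shrink with them.

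\begin{proof}[Proof of Proposition~\ref{prop: counter}]
Let $\alpha=1$ and fix $L\geq1$. Let $M>2$ be a parameter that will tend to infinity, and set
$$
N=M^4,\qquad n=\lceil Ne^{2M}\rceil,\qquad\kappa=\frac L{M-2},\qquad d=n+1.
$$
Choose a smooth function $\eta:\R\to[0,1]$ with $0\leq\eta'\leq1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$. For $x\in\R^n$, define
$$
y_i=\sgn(x_i)\,\eta(|x_i|-M),\qquad w_i=\eta(|x_i|-M+2),
$$
$$
Z=\Big(N+\sum_iw_i^2\Big)^{1/2},\qquad r=\frac yZ\in\R^n.
$$
Let $\theta(s)=\int_0^s\big(1-\eta(|u|-M+2)\big)du$. This function is odd and $1$-Lipschitz, and on $[M,\infty)$ it is constant and at least $M-2$. Finally, put
$$
f(x)=\begin{pmatrix}0&r^{\mathsf T}\\ r&\kappa\diag\big(\theta(x_1),\ldots,\theta(x_n)\big)\end{pmatrix}.
$$
The function $f$ is smooth with bounded derivatives. It is odd, so $\E_\mu f=0$.

\smallskip\noindent\emph{The carr\'e du champ.}
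Write $y'_i=\partial_iy_i$ and $w'_i=\partial_iw_i$. The Jacobian matrix of $r$ is
$$
J=\frac{\diag(y'_i)}Z-\frac{y\,(w_iw'_i)_i^{\mathsf T}}{Z^3}.
$$
We have $|y_i|\leq w_i$, $|y'_i|\leq w_i\leq1$ and $|w'_i|\leq1$. So the first term has operator norm at most $N^{-1/2}$ and Hilbert--Schmidt norm at most $1$. The second term has rank at most one and norm at most $1/Z\leq N^{-1/2}$. Thus $\|J\|^2\leq4/N$ and $\|J\|_{\HS}^2\leq4$.

If $\theta'(x_i)\neq0$, then $|x_i|<M$, so $y_i=y'_i=0$ and $\partial_ir_i=0$. Hence the vectors $\partial_ir$ and $\theta'(x_i)e_i$ are always orthogonal. It follows that for $\xi=(z_0,z)\in\C\times\C^n$,
\begin{align*}
\xi^*\Gamma(f)\xi=\sum_i\|(\partial_if)\xi\|^2&=\|J^{\mathsf T}z\|^2+|z_0|^2\|J\|_{\HS}^2+\kappa^2\sum_i\theta'(x_i)^2|z_i|^2\\
&\leq4|z_0|^2+(\kappa^2+4/N)\|z\|^2.
\end{align*}
We may therefore take $v_1=4$ and $v_2=\cdots=v_d=\kappa^2+4/N$.

\smallskip\noindent\emph{The outlier.}
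Let $r_+$ be obtained from $r$ by keeping the coordinates with $x_i\geq M$ and setting the others to zero, and let $\rho=\|r_+\|$. Then
$$
\rho^2\geq\frac{\#\{i:\ x_i\geq M+2\}}{N+\#\{i:\ |x_i|>M-2\}}.
$$
The two counts are binomial, with means asymptotic to $Ne^{-4}/2$ and $Ne^4$. As $M\to\infty$, the right-hand side thus converges in probability to $e^{-4}/(2+2e^4)>10^{-4}$. When $\rho>0$, the compression of $f$ to the span of $(1,0)$ and $(0,r_+/\rho)$ is
$$
\begin{pmatrix}0&\rho\\ \rho&\kappa\theta(M)\end{pmatrix},\qquad\text{with }\kappa\theta(M)\geq L.
$$
Consequently, with probability tending to $1$,
$$
\lambda_{\max}(f)\geq t:=\frac{L+\sqrt{L^2+4\cdot10^{-4}}}2>L.
$$

On the other hand, $\log n=2M(1+o(1))$ and $\sqrt{v_2}=(1+o(1))L/M$. Therefore
$$
\sum_{i=1}^d\exp\Big(-\frac{2t}{\sqrt{v_i}}\Big)=e^{-t}+\exp\Big(2M\Big(1-\frac tL+o(1)\Big)\Big)\longrightarrow e^{-t}<e^{-L}.
$$
Any sufficiently large $M$ gives the required example.
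\end{proof}

\end{document}
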